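\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[propn]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\Cas}{\mathscr{C}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\gc}{g_{\mathbf{cn}}}
\newcommand{\vol}{\,\mathrm{vol}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spa}{span}

\title[The first eigenvalue for $3$-Sasaki structures]
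{A short proof of the first eigenvalue estimate for $3$-Sasaki structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp lower bound, due to Nagy and Semmelmann,
for the first non-zero eigenvalue of the sub-Laplacian of a compact $3$-Sasaki
manifold, and of their description of the limiting eigenspace. Both are
derived from one application of the divergence theorem on the metric cone.
The argument also yields their result on the second eigenvalue in
dimension~$7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $(M^{4n+3},g,\xi)$, $n\geq 1$, be a compact connected $3$-Sasaki manifold,
with Reeb fields $\xi=(\xi_1,\xi_2,\xi_3)$ and dual $1$-forms
$\xi^a:=g(\xi_a,\cdot)$. Write $\di_{\Hh}f$ for the restriction of $\di f$ to
the horizontal distribution $\Hh:=\spa\{\xi_1,\xi_2,\xi_3\}^{\perp}$. This paper
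is concerned with the scalar sub-Laplacian
$\Delta_{\Hh}:=\di_{\Hh}^{\star}\di_{\Hh}$, whose distinct positive eigenvalues
are denoted by $\lambda_1(\Delta_{\Hh})<\lambda_2(\Delta_{\Hh})<\cdots$.

Ivanov, Petkov and Vassilev \cite{IPV1,IPV2} proved that
$\lambda_1(\Delta_{\Hh})\geq 4n$, with equality only for the round sphere. Nagy
and Semmelmann \cite{NS} found that the bound doubles for all other structures,
and that equality is then governed by symmetries. Their result is phrased in
terms of the automorphism algebra and its tri-moment map
$\mu=(\mu_1,\mu_2,\mu_3)$,
\[
\g:=\{X\in\Gamma(TM):\Lie_X\xi^a=0,\ a=1,2,3\},\qquad \mu_a(X):=\xi^a(X).
\]

\begin{thm}[{\cite[Theorem 1.1]{NS}}]\label{main1}
Suppose that the sectional curvature of $g$ is not constant. Then
\[
\lambda_1(\Delta_{\Hh})\geq 8n,
\]
and $(X_1,X_2,X_3)\mapsto\sum_a\mu_a(X_a)$ is a linear isomorphism from
$\g\oplus\g\oplus\g$ onto $\ker(\Delta_{\Hh}-8n)$.
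\end{thm}

In \cite{NS} the bound is deduced from an estimate for the sub-Laplacian on
horizontal $1$-forms. That estimate comes from a hyperk\"ahler Weitzenb\"ock
formula, and it is transferred to functions through a weight decomposition of
$1$-forms and several commutator identities. The limiting eigenspace is then
found from the theory of Killing potentials on Sasaki-Einstein manifolds and
the structure of the isometry algebra of $g$.

The purpose of this paper is to replace all these steps by a single fact about
the metric cone over $M$:
\begin{quote}
\emph{a harmonic function of degree $\tau\geq0$ and Reeb weight $k$ is
holomorphic as soon as $\tau<k+2$.}
\end{quote}
Used for one complex structure, this gives the lower bound. Used for all
three, it gives the equations of a hyperk\"ahler moment map, and hence the
limiting eigenspace. Besides textbook material on K\"ahler metrics, the
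Riemannian Laplacian and $\su(2)$-modules, the only result we quote is Obata's
theorem, which serves to exclude the sphere.

The second main result of \cite{NS} follows in a few more lines.

\begin{thm}[{\cite[Theorem 1.3]{NS}}]\label{main2}
Suppose that $n=1$, that the Reeb fields generate an action of
$\mathrm{SO}(3)$, and that $\g\neq0$. Then $\lambda_1(\Delta_{\Hh})=8$ and
$\lambda_2(\Delta_{\Hh})=16$. Moreover $\beta(\mu(X),\mu(Y))$ lies in
$\ker(\Delta_{\Hh}-16)$ for all $X,Y\in\g$ and $\beta\in\Sym^2_0\bbR^3$.
\end{thm}

\begin{rem}\label{credit}
Our contribution is the shorter route to these theorems. Its ingredients have
the following origins.
\begin{itemize}
\item[(i)] The splitting of functions under $\su(2)$ and the appeal to Obata's
theorem are taken from \cite{NS}. So is the idea of integrating an identity on
the cone along $M$, which goes back to Cheeger and Tian \cite{CT}. The relation
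between limiting eigenfunctions and holomorphic functions is described in
\cite[Section 4.2]{NS}, after the main theorem has been proved. The moment map
equations are those of \cite{HKLR}; see also \cite{BG}.
\item[(ii)] The pointwise identity we integrate is the classical Bochner
formula behind the Lichnerowicz-Matsushima estimate for K\"ahler-Einstein
metrics. Its CR analogue was applied to the Kohn Laplacian by Chanillo, Chiu
and Yang \cite{CCY} and by Li, Son and Wang \cite{LSW}. The thresholds $\tau=k$
and $\tau=k+2$ are known in physics as shortening conditions for the spectra of
Sasaki-Einstein $5$-manifolds \cite{EST,ALS}.
\item[(iii)] The fact displayed above is closely related to the description of
harmonic functions of degree at most $2$ on Ricci flat K\"ahler cones by
Conlon-Hein \cite{CH} and Hein-Sun \cite[Theorem 2.14]{HS}. That description
relies on the analysis of homogeneous harmonic $1$-forms in \cite{CT}, and is
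used in \cite[Section 4.1]{NS} for a second proof of the corresponding bound
for the Riemannian Laplacian. It is not needed here.
\end{itemize}
\end{rem}

\subsection{Outline of the paper}
Section \ref{cone} fixes conventions and establishes the integral formula,
Proposition \ref{int}. In Section \ref{lower} we apply it to extremal weight
vectors for $\su(2)$ and locate all eigenvalues of $\Delta_{\Hh}$ below
$8(n+1)$. In Section \ref{moment} we apply it again to identify the eigenspace
for $8n$, and complete the proofs of Theorems \ref{main1} and \ref{main2}.

\section{Estimates on the cone}\label{cone}

\subsection{Background on hyperk\"ahler cones}\label{prel}
Throughout, $abc$ stands for a cyclic permutation of $123$, and
$\bbN=\{0,1,2,\ldots\}$. Let $CM:=\bbR_+\times M$ carry the metric
$\gc:=\di r^2+r^2g$, with Levi-Civita connection $\nabla$ and gradient $\grad$.
We identify $M$ with $\{r=1\}$ and extend functions, forms and vector fields
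from $M$ to $CM$ so that they are invariant under dilations. The Euler field
$E:=r\partial_r$ satisfies $\nabla E=\mathrm{id}$.

The $3$-Sasaki condition means that $\gc$ admits parallel orthogonal complex
structures $J_1,J_2,J_3$ with
\[
J_aJ_b=-J_bJ_a=J_c,\qquad \xi_a=-J_aE,
\]
see \cite{BG}; the signs are those of \cite{NS}. In particular $\gc$ is Ricci
flat, or equivalently $\Ric^g=(4n+2)g$. From $\nabla E=\mathrm{id}$ we get
$\Lie_EJ_a=0$ and $\nabla\xi_a=-J_a$. Hence the $\xi_a$ are Killing fields and,
as $r^2\xi^a=\gc(\xi_a,\cdot)$,
\begin{equation}\label{str}
[\xi_a,\xi_b]=2\xi_c,\qquad \di(r^2\xi^a)=-2\gc(J_a\cdot,\cdot).
\end{equation}
Finally, for a function $f$ on $M$ separation of variables gives
\begin{equation}\label{sep}
r^{\tau}f\ \text{is harmonic}\iff \Delta^gf=\tau(\tau+4n+2)f .
\end{equation}

\subsection{An integral formula for harmonic functions}\label{formula}
Fix $a\in\{1,2,3\}$ and take all complex types with respect to $J_a$. For a
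smooth function $u:CM\to\bbC$ and a local unitary frame $\{e_j\}$ of
$T^{1,0}CM$ put
\[
|\bar\partial u|^2:=\sum_l|\di u(\bar e_l)|^2,\qquad
|\nabla^{0,1}\bar\partial u|^2:=\sum_{j,l}|\nabla^2u(\bar e_j,\bar e_l)|^2 .
\]

\begin{propn}\label{int}
Let $u:CM\to\bbC$ be harmonic, with $Eu=\tau u$ and $\xi_au=-iku$ for some
$\tau,k\in\bbR$. Then
\begin{equation}\label{key}
\int_M|\nabla^{0,1}\bar\partial u|^2\vol
=(\tau+2n)(\tau-k-2)\int_M|\bar\partial u|^2\vol .
\end{equation}
\end{propn}

\begin{proof}
We compute the divergence and the radial component of the $(0,1)$-form
\[
\eta(V):=\sum_l\nabla^2u(V^{0,1},\bar e_l)\,\overline{\di u(\bar e_l)},
\]
which does not depend on the frame. Since $J_a$ is parallel,
\[
\dv\eta=\sum_j(\nabla_{e_j}\eta)(\bar e_j)
=|\nabla^{0,1}\bar\partial u|^2
+\sum_{j,l}\nabla^3u(e_j,\bar e_j,\bar e_l)\,\overline{\di u(\bar e_l)} .
\]
By the symmetry of $\nabla^2u$ and the Ricci identity,
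\[
\sum_j\nabla^3u(e_j,\bar e_j,\bar e_l)
=\sum_j\nabla^3u(\bar e_l,e_j,\bar e_j)
-\di u\Big(\sum_jR(e_j,\bar e_l)\bar e_j\Big),
\]
where $R(U,V)=\nabla^2_{U,V}-\nabla^2_{V,U}$. The first term on the right is
$-\frac12\bar e_l(\Delta^{\gc}u)=0$. As $R(\bar e_j,\bar e_l)=0$ for a K\"ahler
metric, the sum in the second term is $-\Ric^{\gc}(\bar e_l)=0$. Thus
\[
\dv\eta=|\nabla^{0,1}\bar\partial u|^2 .
\]

Next, the vector field $Z:=E^{0,1}=\frac12(E-i\xi_a)$ satisfies
\begin{equation}\label{Z}
Zu=\tfrac12(\tau-k)u,\qquad \nabla_{\bar e_l}Z=\bar e_l .
\end{equation}
Therefore
$\nabla^2u(Z,\bar e_l)=\bar e_l(Zu)-\di u(\bar e_l)
=\frac12(\tau-k-2)\di u(\bar e_l)$, and so
\[
\eta(E)=\tfrac12(\tau-k-2)|\bar\partial u|^2 .
\]
The function $|\bar\partial u|^2$ is homogeneous of degree $2\tau-2$, while
$\{r\}\times M$ has unit normal $r^{-1}E$ and volume form $r^{4n+3}\vol$. For
$t>1$ the divergence theorem thus reads
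\[
\int_{[1,t]\times M}|\nabla^{0,1}\bar\partial u|^2\vol_{\gc}
=\tfrac12\,(t^{2\tau+4n}-1)(\tau-k-2)\int_M|\bar\partial u|^2\vol .
\]
Differentiating at $t=1$ gives \eqref{key}.
\end{proof}

\begin{cor}\label{gap}
If in addition $0\leq\tau<k+2$, then $u$ is $J_a$-holomorphic, and $\tau=k$
unless $u=0$.
\end{cor}

\begin{proof}
The coefficient in \eqref{key} is negative, so $\bar\partial u$ vanishes at all
points of $M$, and by homogeneity on $CM$. In particular $Zu=0$, and \eqref{Z}
gives $(\tau-k)u=0$.
\end{proof}

\section{Estimates on the link}\label{link}

\subsection{Small eigenvalues of $\Delta_{\Hh}$}\label{lower}
By \eqref{str} the Reeb fields span a Lie algebra which we identify with
$\su(2)$. It acts on $C^{\infty}M$ by skew-symmetric operators commuting with
$\Delta^g$, and has Casimir operator $\Cas:=-\sum_a\Lie_{\xi_a}^2$. Integrating
$|\di f|^2=|\di_{\Hh}f|^2+\sum_a(\xi_af)^2$ shows that
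\[
\Delta^g=\Delta_{\Hh}+\Cas .
\]
For each $m\in\bbN$ there is one irreducible complex $\su(2)$-module of
dimension $m+1$. On it $\Cas=m(m+2)$, and $\xi_1$ has the eigenvalues
$-im,-i(m-2),\ldots,im$. Decomposing the eigenspaces of $\Delta^g$ accordingly,
we see that $L^2M$ is the orthogonal Hilbert sum of the finite dimensional
$\su(2)$-modules
\[
W_{\tau,m}:=\ker\big(\Delta^g-\tau(\tau+4n+2)\big)\cap\ker\big(\Cas-m(m+2)\big),
\qquad \tau\geq0,\ m\in\bbN .
\]
On $W_{\tau,m}$ the sub-Laplacian is multiplication by
\[
\lambda(\tau,m):=\tau(\tau+4n+2)-m(m+2).
\]
The next statement contains both of the scalar estimates in
\cite[Section 3.1]{NS}.

\begin{propn}\label{alt}
If $W_{\tau,m}\neq0$, one of the following holds:
\begin{itemize}
\item[(i)] $\tau=m$ and $\lambda(\tau,m)=4nm$;
\item[(ii)] $\tau\geq m+2$ and $\lambda(\tau,m)\geq4(n+1)(m+2)$.
\end{itemize}
Consequently every eigenvalue $\lambda<8(n+1)$ of $\Delta_{\Hh}$ has the form
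$\lambda=4nm$ with $m\in\bbN$, and its eigenspace is $W_{m,m}$.
\end{propn}

\begin{proof}
Choose $f\neq0$ in $W_{\tau,m}\otimes\bbC$ with $\xi_1f=-imf$. The function
$u=r^{\tau}f$ is harmonic by \eqref{sep}, so Corollary \ref{gap} gives $\tau=m$
or $\tau\geq m+2$. Since $\lambda(\tau,m)$ increases with $\tau$, this proves
the alternative.

As $\Delta_{\Hh}$ is symmetric, an eigenfunction for $\lambda$ is orthogonal to
every $W_{\tau,m}$ with $\lambda(\tau,m)\neq\lambda$. When $\lambda<8(n+1)$
this excludes all summands of type (ii), and the only one that can remain is
$W_{m,m}$ with $4nm=\lambda$.
\end{proof}

\subsection{The limiting eigenspace and the tri-moment map}\label{moment}
Call a triple $(f_1,f_2,f_3)$ of real functions \emph{equivariant} if
\begin{equation}\label{equi}
\xi_af_a=0,\qquad \xi_af_b=-\xi_bf_a=2f_c .
\end{equation}
By \eqref{str} this says that $\xi_a\mapsto f_a$ is a morphism of
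$\su(2)$-modules, defined on the adjoint module. In particular $\Cas f_a=8f_a$.
We thus regard
\[
\mathscr T:=\Hom_{\su(2)}(\su(2),W_{2,2})
\]
as the space of equivariant triples with entries in $W_{2,2}$.

\begin{propn}\label{tri}
The tri-moment map is a linear isomorphism $\mu:\g\to\mathscr T$.
\end{propn}

\begin{proof}
For any vector field $X$ on $M$, Cartan's formula and \eqref{str} give
$r^2\Lie_X\xi^a=\di(r^2\xi^a(X))-2\gc(J_aX,\cdot)$. Hence
\begin{equation}\label{mom}
X\in\g\iff \grad\big(r^2\xi^a(X)\big)=2J_aX\quad\text{for }a=1,2,3 .
\end{equation}
For real functions $u_b,u_c$ on $CM$, the Cauchy-Riemann equation for
$u_b+iu_c$ with respect to $J_a$ is $\grad u_c=J_a\grad u_b$. After applying
$J_c$ it becomes
\begin{equation}\label{CR}
u_b+iu_c\ \text{is $J_a$-holomorphic}\iff J_b\grad u_b=J_c\grad u_c .
\end{equation}

Let $X\in\g$ and $u_a:=r^2\mu_a(X)=\gc(J_aX,E)$. By \eqref{mom}, for all
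$p,q\in\{1,2,3\}$,
\[
\xi_pu_q=-2\gc(J_qX,J_pE)=2\gc(J_pJ_qX,E).
\]
Since $X\perp E$, the quaternion relations show that $\mu(X)$ is equivariant.
Moreover $J_a\grad u_a=-2X$ for each $a$. By \eqref{CR} the functions
$u_b+iu_c$ are holomorphic for $J_a$, hence harmonic, and \eqref{sep} gives
$\mu(X)\in\mathscr T$. The relation $J_a\grad u_a=-2X$ also shows that $\mu$ is
injective.

Conversely, let $(f_1,f_2,f_3)\in\mathscr T$ and $u_a:=r^2f_a$. The function
$u_b+iu_c$ is harmonic by \eqref{sep}, and $\xi_a(u_b+iu_c)=-2i(u_b+iu_c)$ by
\eqref{equi}. Corollary \ref{gap} with $\tau=k=2$ shows that it is
$J_a$-holomorphic. According to \eqref{CR}, the vector field
\[
X:=-\tfrac12J_a\grad u_a
\]
does not depend on $a$. It is invariant under dilations, because $J_a$ and
$\grad u_a=2f_aE+\grad^gf_a$ are. Furthermore
\[
\gc(X,E)=-\tfrac12\xi_au_a=0,\qquad \gc(X,\xi_a)=\tfrac12Eu_a=r^2f_a .
\]
So $X$ is a vector field on $M$ with $\xi^a(X)=f_a$, and it belongs to $\g$ by
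\eqref{mom}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
By Proposition \ref{alt}, the only possible eigenvalue of $\Delta_{\Hh}$ in
$(0,8n)$ is $4n$, with eigenspace $W_{1,1}\subseteq\ker(\Delta^g-(4n+3))$.
Obata's theorem \cite{Ob} states that a compact connected manifold of dimension
$d\geq2$ with $\Ric=(d-1)g$, whose Laplacian has the eigenvalue $d$, is
isometric to the unit sphere. Our hypothesis therefore forces $W_{1,1}=0$, and
$\lambda_1(\Delta_{\Hh})\geq8n$.

By Proposition \ref{alt} again, $\ker(\Delta_{\Hh}-8n)=W_{2,2}$. Since $\Cas=8$
on this space, its complexification is a sum of copies of the irreducible
module $\su(2)\otimes\bbC$. By Schur's lemma the evaluation map
$\mathscr T\otimes\su(2)\to W_{2,2}$ is bijective after complexification, hence
bijective. It sends $\sum_a\mu(X_a)\otimes\xi_a$ to $\sum_a\mu_a(X_a)$, so
Proposition \ref{tri} finishes the proof.
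\end{proof}

\begin{rem}\label{sphere}
The hypothesis on the curvature was used only to show that $W_{1,1}=0$. The
isomorphism $\g\oplus\g\oplus\g\cong\ker(\Delta_{\Hh}-8n)$ thus holds for
spherical space forms as well.
\end{rem}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
Only even $m$ occur in representations of $\mathrm{SO}(3)$. As $n=1$,
Proposition \ref{alt} leaves $8$ as the only possible eigenvalue in $(0,16)$.
It does occur, by Remark \ref{sphere}, because $\g\neq0$.

Let $X,Y\in\g$. We saw in the proof of Proposition \ref{tri} that
$w_X:=r^2(\mu_b(X)+i\mu_c(X))$ is $J_a$-holomorphic, so $w_Xw_Y$ is harmonic.
Its real and imaginary parts are $r^4\beta(\mu(X),\mu(Y))$ for
\[
\beta(x,y)=x_by_b-x_cy_c\qquad\text{and}\qquad\beta(x,y)=x_by_c+x_cy_b .
\]
As $abc$ varies these forms span $\Sym^2_0\bbR^3$, the space of trace-free
symmetric bilinear forms. Hence $r^4\beta(\mu(X),\mu(Y))$ is harmonic for every
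such $\beta$. By \eqref{equi} the map $\beta\mapsto\beta(\mu(X),\mu(Y))$ is a
morphism of $\su(2)$-modules, and $\Sym^2_0\bbR^3\otimes\bbC$ is the irreducible
module with $m=4$. The image therefore lies in
$W_{4,4}\subseteq\ker(\Delta_{\Hh}-16)$. It is non-zero when $X=Y\neq0$, since
then $w_X\not\equiv0$ by \eqref{mom}. Thus $\lambda_2(\Delta_{\Hh})=16$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} A.~Arabi Ardehali, J.~T.~Liu, P.~Szepietowski,
\emph{The shortened KK spectrum of IIB supergravity on $Y^{p,q}$},
arXiv:1311.4550.

\bibitem{BG} C.~P.~Boyer, K.~Galicki,
\emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem{CCY} S.~Chanillo, H.-L.~Chiu, P.~Yang,
\emph{Embeddability for $3$-dimensional Cauchy-Riemann manifolds and CR Yamabe
invariants}, Duke Math. J. \textbf{161} (2012), 2909--2921.

\bibitem{CT} J.~Cheeger, G.~Tian,
\emph{On the cone structure at infinity of Ricci flat manifolds with Euclidean
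volume growth and quadratic curvature decay}, Invent. Math. \textbf{118}
(1994), 493--571.

\bibitem{CH} R.~J.~Conlon, H.-J.~Hein,
\emph{Asymptotically conical Calabi-Yau manifolds, I}, arXiv:1205.6347.

\bibitem{EST} R.~Eager, J.~Schmude, Y.~Tachikawa,
\emph{Superconformal indices, Sasaki-Einstein manifolds, and cyclic
homologies}, arXiv:1207.0573.

\bibitem{HS} H.-J.~Hein, S.~Sun,
\emph{Calabi-Yau manifolds with isolated conical singularities},
arXiv:1607.02940.

\bibitem{HKLR} N.~J.~Hitchin, A.~Karlhede, U.~Lindstr\"om, M.~Ro\v{c}ek,
\emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108}
(1987), 535--589.

\bibitem{IPV1} S.~Ivanov, A.~Petkov, D.~Vassilev,
\emph{The sharp lower bound of the first eigenvalue of the sub-Laplacian on a
quaternionic contact manifold}, arXiv:1112.0779.

\bibitem{IPV2} S.~Ivanov, A.~Petkov, D.~Vassilev,
\emph{The sharp lower bound of the first eigenvalue of the sub-Laplacian on a
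quaternionic contact manifold in dimension seven}, arXiv:1210.6932.

\bibitem{LSW} S.-Y.~Li, D.~N.~Son, X.~Wang,
\emph{A new characterization of the CR sphere and the sharp eigenvalue estimate
for the Kohn Laplacian}, arXiv:1308.3403.

\bibitem{NS} P.-A.~Nagy, U.~Semmelmann,
\emph{Eigenvalue estimates for $3$-Sasaki structures}, arXiv:2107.12982.

\bibitem{Ob} M.~Obata,
\emph{Certain conditions for a Riemannian manifold to be isometric with a
sphere}, J. Math. Soc. Japan \textbf{14} (1962), 333--340.

\end{thebibliography}

\end{document}
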